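# Sharp Constants in the Interpolation of $H^p$ Spaces and of Triangular Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** By theorems of Jones and Pisier, a splitting of an analytic function, or of a triangular matrix, into an integrable part and a bounded part can be made analytic, or triangular. The price is a factor $B$ on the first norm and a factor $A$ on the second. We show that the least $B$ satisfies $B-1\asymp\log\frac{A}{A-1}$ for all $A>1$, and that for $A=1+\varepsilon$
$$B=\frac2\pi\Big(\log\frac1\varepsilon-\log\log\frac1\varepsilon\Big)+O(1).$$
This holds for scalar functions, matrices and operator valued functions alike, and the last estimate is achieved by an explicit formula. The best constant for the $K$-functionals lies between $1.48$ and $2.4$. If $L_1$ is replaced by $L_p$, $1<p<\infty$, one can take $A=1$. The least $B$ is then exactly $\max\{1/\cos(\pi/2p),\,2^{1/p}\}$ for scalar functions, and has the same value in the non-commutative case when $p\le2$.

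## Introduction.

We write $m$ for normalized measure on the circle $\mathbf T$, $H^p\subset L_p$ for the Hardy spaces, $C_p$ for the Schatten classes on $\ell_2$, and $T_p\subset C_p$ for the upper triangular matrices. As usual,
$$K_t(x,X_0,X_1)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}: x=x_0+x_1\}.$$
Jones' theorem [J] and its non-commutative form, due to Pisier [P], state that
$$K_t(f,H^1,H^\infty)\le C\,K_t(f,L_1,L_\infty),\qquad K_t(x,T_1,T_\infty)\le C\,K_t(x,C_1,C_\infty).\tag{0.1}$$
Pisier also treats operator valued functions. His theorem was later extended to subdiagonal algebras (see [PX], [Be], and the recent paper [M]). Xu [X] extended the scalar result to all interpolation functors.

These works do not determine the constants. Precise information is available in neighbouring problems. Kaftal, Larson and Weiss [KLW] showed that the distances to the triangular matrices in $C_2$ and in $C_\infty$ can be realized together, within factors $A$ and $B$, when $A^{-2}+B^{-2}=1$; see also [BKWW]. Long [L] recently found the norm of the triangular projection on $C_p$, $1<p<\infty$. We know of no sharp result for the couple in (0.1), even for scalar functions.

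Throughout, "triangular" means upper triangular. For $1\le p<\infty$ and $A\ge1$, let $B_p(A)\le\infty$ be the least $B$ with the following property. Whenever a finite triangular matrix is written as $x=x_0+x_1$, there are triangular $y_0,y_1$ such that
$$x=y_0+y_1,\qquad \|y_0\|_p\le B\|x_0\|_p,\qquad \|y_1\|_\infty\le A\|x_1\|_\infty.\tag{0.2}$$
Let $b_p(A)$ be the corresponding constant for scalar functions, with "analytic" in place of "triangular". We will see that $b_p\le B_p$, and that $B_p$ also serves for infinite matrices and for operator valued functions.

Our main result (Theorem 5.2) is that
$$B_1(1+\varepsilon)=\frac2\pi\Big(\log\frac1\varepsilon-\log\log\frac1\varepsilon\Big)+O(1)\qquad(\varepsilon\to0),\tag{0.3}$$
$$1+\frac{4}{\pi^2A}\le B_1(A)\le 1+\frac cA\qquad(A\ge2),\tag{0.4}$$
and that the same holds for $b_1$. Here and below $c$ denotes absolute constants. Moreover, the best constant in each inequality of (0.1) satisfies
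$$1.48\le C\le 2.4.\tag{0.5}$$
For $p>1$ no loss is needed in the uniform norm, and we obtain (Theorem 5.3)
$$b_p(1)=B_p(1)=\frac1{\cos(\pi/2p)}\qquad(1<p\le2),\tag{0.6}$$
$$b_p(1)=2^{1/p}\le B_p(1)\le7^{1/p}\qquad(2<p<\infty).\tag{0.7}$$

In section 1 we prove the upper bounds in (0.3) and (0.5). If $\|x_1\|_\infty=1$, the decomposition that achieves (0.3) is
$$y_0=x(1-\Phi)^2(1-\Phi/A)^{-1},$$
where $\Phi$ is the triangular Cholesky factor defined by $\Phi\Phi^*=\max(1,|x|)^{-2}$. Cutting off an analytic function by means of an outer function is a standard commutative device (see [B], [X], [K]). Here the pointwise estimates are replaced by a trace norm bound coming from the positivity of the operator Poisson kernel. No duality or singular integral is needed for this part.

In section 2 we prove the upper bound in (0.4), by combining this construction with a maximum entropy completion. Section 3 treats $p>1$. Section 4 passes from matrices to functions, and section 5 gives the lower bounds.

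We will use the duality between decompositions and simultaneous approximation from [P], in a form that preserves the constants. Write $v\equiv u$ if $u-v$ is triangular, and put $d_q(u)=\min_{v\equiv u}\|v\|_q$.

**Proposition 0.1.** *Let $1\le p<\infty$ and $1/p+1/q=1$. The following are equivalent.*

(i) *$B_p(A)\le B$.*

(ii) *For every square matrix $u$ there is $v\equiv u$ with $\|v\|_1\le A\,d_1(u)$ and $\|v\|_q\le B\,d_q(u)$.*

*Also, (0.1) holds for all finite triangular matrices if and only if $B_1(C)\le C$.*

**Proof:** Let $S$ be the space of strictly triangular matrices of order $n$. Deleting the first column and the last row identifies $S$ with the triangular matrices of order $n-1$. So, with $U_p$ the unit ball of $\|\cdot\|_p$, (i) means that
$$S\cap(sU_p+tU_\infty)\subset Bs\,(S\cap U_p)+At\,(S\cap U_\infty)$$
for all $n$ and all $s,t>0$. For the pairing $\operatorname{tr}(ux)$, the annihilator of $S$ consists of the triangular matrices. Taking support functions, the inclusion becomes
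$$\min_{v\equiv u}\big(s\|v\|_q+t\|v\|_1\big)\le Bs\,d_q(u)+At\,d_1(u).$$
The points of $\mathbf R^2$ that dominate some pair $(\|v\|_q,\|v\|_1)$, $v\equiv u$, form a closed convex set. By separation, the inequalities above say that this set contains $(Bd_q(u),Ad_1(u))$, which is (ii). The same separation argument, applied to the pairs $(\|y_0\|_1,\|y_1\|_\infty)$, gives the last assertion. q.e.d.

Thus each of (0.3)–(0.7) is also a statement about simultaneous approximation by triangular matrices.

## 1. An explicit decomposition.

In this section $\kappa$ denotes a function analytic near the closed unit disc, with $\kappa(1)=\kappa'(1)=0$. We put
$$I(\kappa)=2\int_{\mathbf T}\frac{|\kappa(z)|}{|1-z|^2}\,dm(z).$$

**Lemma 1.1.** *If $\Phi$ is a triangular contraction with positive diagonal entries, then*
$$\|\kappa(\Phi)\|_1\le I(\kappa)\log\frac1{\det\Phi}.$$

**Proof:** Replacing $\Phi$ by $\rho\Phi$ and letting $\rho\uparrow1$, we may assume $\|\Phi\|_\infty<1$. For $z\in\mathbf T$ the matrix $P(z)=\operatorname{Re}[(z+\Phi)(z-\Phi)^{-1}]$ is positive, and $\kappa(\Phi)=\int\kappa(z)P(z)\,dm$. If $r_k$ are the diagonal entries of $\Phi$, it follows that
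$$\|\kappa(\Phi)\|_1\le\int|\kappa|\operatorname{tr}P\,dm=\sum_k\int|\kappa(z)|\frac{1-r_k^2}{|z-r_k|^2}\,dm .$$
For $0<r<1$ we have $|z-r|^2=(1-r)^2+r|1-z|^2\ge\frac14(1+r)^2|1-z|^2$. Hence
$$\frac{1-r^2}{|z-r|^2}\le\frac{4(1-r)}{(1+r)|1-z|^2}\le\frac{2\log(1/r)}{|1-z|^2},$$
and we sum over $k$. q.e.d.

**Proposition 1.2.** *Let $x$ be any square matrix, $\lambda>0$ and $\ell=\log^+(|x|/\lambda)$. There is a triangular contraction $\Phi$ such that, for every $\kappa$,*
$$\|\kappa(\Phi)\|_1\le I(\kappa)\operatorname{tr}\ell,\qquad \|1-\Phi\|_2^2\le2\operatorname{tr}\ell^2.\tag{1.1}$$
*If moreover $\kappa(0)=1$, then*
$$\|x(1-\kappa(\Phi))\|_\infty\le\lambda\|1-\kappa\|_\infty.\tag{1.2}$$

**Proof:** By Cholesky factorization, there is a triangular $\Phi$ with diagonal entries $r_k>0$ and $\Phi\Phi^*=e^{-2\ell}$. It is a contraction and $\sum\log r_k=-\operatorname{tr}\ell$, so Lemma 1.1 gives the first inequality. Since $r_k\ge1+\log r_k$,
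$$\|1-\Phi\|_2^2=\operatorname{tr}(1+e^{-2\ell})-2\sum r_k\le\operatorname{tr}(e^{-2\ell}-1+2\ell)\le2\operatorname{tr}\ell^2.$$
Finally $e^\ell\Phi$ is unitary, so $\|x\Phi\|_\infty=\|xe^{-\ell}\|_\infty\le\lambda$. If $\kappa(0)=1$, write $1-\kappa(z)=z\varphi(z)$. Von Neumann's inequality for $\varphi(\Phi)$ then gives (1.2). q.e.d.

**Theorem 1.3.** *$B_1(A)$ is finite for every $A>1$, and $B_1(2.4)\le2.34$. With $L=\log(1/\varepsilon)$ we have, as $\varepsilon\to0$,*
$$B_1(1+\varepsilon)\le\frac2\pi(L-\log L)+O(1).$$

**Proof:** Let $x=x_0+x_1$ be triangular, with $\|x_1\|_\infty=1$. The singular values satisfy $s_k(x)\le s_k(x_0)+1$, so
$$\operatorname{tr}(|x|-1)_+\le\|x_0\|_1.\tag{1.3}$$
Given $\lambda$ and $\kappa$ with $\kappa(0)=1$, put $y_0=x\kappa(\Phi)$ and $y_1=x-y_0$. Both are triangular, and
$$\|y_1\|_\infty\le\lambda\|1-\kappa\|_\infty,\qquad\|y_0\|_1\le\|\kappa\|_\infty\|x_0\|_1+\|\kappa(\Phi)\|_1.\tag{1.4}$$

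First let $A=1+\varepsilon$ and $\lambda=1$. Writing $w=1-z$, we take
$$\kappa=\frac{(1-z)^2}{1-z/A}=\frac{Aw^2}{\varepsilon+w},\qquad\text{so that}\qquad1-\kappa=z\Big(1+\frac{\varepsilon w}{\varepsilon+w}\Big).$$
On the disc $\operatorname{Re}w\ge0$, so $|a+w|\ge\max(a,|w|)$ for $a>0$. Therefore $\|1-\kappa\|_\infty\le A$ and $\|\kappa\|_\infty\le2A$. By (1.3),
$$\operatorname{tr}\ell+\tfrac12\operatorname{tr}\ell^2\le\operatorname{tr}(e^\ell-1)\le\|x_0\|_1.\tag{1.5}$$
This already gives $B_1(A)\le2A+I(\kappa)<\infty$.

For the precise bound, let $\varepsilon<\delta\le1$ and split
$$\frac{\kappa}{A}=\frac{w^2}{\delta+w}+\chi,\qquad\chi=\frac{(\delta-\varepsilon)w^2}{(\varepsilon+w)(\delta+w)}.$$
Evaluated at $\Phi$, the first term has trace norm at most $\delta^{-1}\|1-\Phi\|_2^2\le2\delta^{-1}\operatorname{tr}\ell^2$. For the second, we have $|w|=2\sin(\theta/2)$ at $z=e^{i\theta}$, $0\le\theta\le\pi$. Hence
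$$I(\chi)\le\frac2\pi\Big(\int_0^\varepsilon\frac{d\theta}\varepsilon+\int_\varepsilon^\delta\frac{d\theta}{2\sin(\theta/2)}+\int_\delta^\pi\frac{\delta\,d\theta}{4\sin^2(\theta/2)}\Big)\le\frac2\pi\Big(\log\frac\delta\varepsilon+3\Big)=:J.$$
Choose $\delta=10/L$. Then $J=\frac2\pi(L-\log L)+O(1)$, and $2/\delta\le J/2$ for small $\varepsilon$. By (1.1) and (1.5), $\|\kappa(\Phi)\|_1\le AJ\|x_0\|_1$. Thus $B_1(A)\le A(2+J)=J+O(1)$.

For the numerical bound take $\kappa=k^2$, where $k=(1-z)/(1-\frac23z)$. Then $I(\kappa)=18/5$. The function $k$ maps $\mathbf T$ onto the circle with diameter $[0,d]$, $d=6/5$, so $\|\kappa\|_\infty=1.44$. Writing $k=d\cos\theta\,e^{i\theta}$ and $\tau=\cos^2\theta$, we get
$$|1-k^2|^2=1+2d^2\tau-d^2(4-d^2)\tau^2\le\frac4{4-d^2}=\Big(\frac54\Big)^2.$$
With $\lambda=1.92$, (1.4) gives $\|y_1\|_\infty\le2.4$. Since $\log(4/\lambda)<3/4$, the tangent line at $t=4$ shows that $\log^+(t/\lambda)\le\frac14(t-1)_+$. By (1.1), (1.3) and (1.4), $\|y_0\|_1\le(1.44+0.9)\|x_0\|_1$. q.e.d.

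**Corollary 1.4.** *For every square matrix $a$ and every $\lambda>0$ there is a triangular $\Psi$ with*
$$\|\Psi\|_\infty\le3,\qquad\|a\Psi\|_\infty\le3\lambda,\qquad\|1-\Psi\|_1\le2\operatorname{tr}\log^+(|a|/\lambda).$$
*The same holds with $\Psi a$ in place of $a\Psi$.*

**Proof:** Take $\Psi=1-\kappa(\Phi)$ with $\kappa=(1-z)^2$. For the second form, use reflection in the antidiagonal. It reverses products and preserves triangularity and singular values. q.e.d.

## 2. Small loss in the trace norm.

Here we work with the dual problem. The next lemma is the maximum entropy completion of Dym and Gohberg [DG]; see [BKWW] for its use in simultaneous approximation. We include a proof.

**Lemma 2.1.** *If $d=d_\infty(u)<1$, there is $w\equiv u$ with $\|w\|_\infty<1$ and*
$$-\log\det(1-w^*w)\le\frac{\|u\|_2^2}{1-d^2}.$$

**Proof:** Let $u$ have order $n$, and let $\Gamma_k=(u_{ij})_{i>k,\,j\le k}$. This block depends only on the class of $u$, so $\|\Gamma_k\|_\infty\le d$. Write $\Gamma_k=(\Gamma_k',c_k)$, where $c_k$ is the last column.

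Let $\xi_1,\dots,\xi_n,e_1,\dots,e_n$ be orthonormal. We construct orthonormal vectors $\eta_1,\dots,\eta_n$ such that $\langle\eta_j,\xi_i\rangle=u_{ij}$ for $i>j$, and $\eta_j$ lies in the span of the $\xi_i$ and $e_1,\dots,e_j$.

At step $k$, the family $\xi_{k+1},\dots,\xi_n,\eta_1,\dots,\eta_{k-1}$ has the first of the Gram matrices
$$\begin{pmatrix}1&\Gamma_k'\\ \Gamma_k'^*&1\end{pmatrix},\qquad\begin{pmatrix}1&\Gamma_k\\ \Gamma_k^*&1\end{pmatrix}.$$
We need to obtain the second by adjoining $\eta_k$. That matrix is positive definite, so we can take for $\eta_k$ a vector in the span of the family plus $\delta_ke_k$, where $\delta_k^2$ is the ratio of the two determinants. Thus
$$\delta_k^{-2}=\frac{\det(1-\Gamma_k\Gamma_k^*+c_kc_k^*)}{\det(1-\Gamma_k\Gamma_k^*)}=1+c_k^*(1-\Gamma_k\Gamma_k^*)^{-1}c_k\le\exp\frac{\|c_k\|^2}{1-d^2}.$$
For $k=n$ the blocks are empty and $\delta_n=1$.

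Put $w_{ij}=\langle\eta_j,\xi_i\rangle$. Then $w$ is a contraction and $w\equiv u$. The Gram determinant of all the $\xi_i$ and $\eta_j$ equals both $\det(1-w^*w)$ and $\prod\delta_k^2>0$. Since $\sum\|c_k\|^2\le\|u\|_2^2$, the lemma follows. q.e.d.

**Theorem 2.2.** *$B_1(A)\le1+c/A$ for all $A\ge2$.*

**Proof:** The function $B_1$ is non-increasing and $B_1(2)<\infty$. By Proposition 0.1 it therefore suffices to find, for each $u$ and each $0<\varepsilon\le1$, a matrix $v\equiv u$ with
$$\|v\|_\infty\le(1+\varepsilon)d_\infty(u),\qquad\|v\|_1\le c\,d_1(u)/\varepsilon.$$
Normalize so that $d_\infty(u)=1/(1+\varepsilon)$, and write $d_1=d_1(u)$. By Theorem 1.3 and Proposition 0.1, we may change $u$ within its class so that $\|u\|_\infty\le3$ and $\|u\|_1\le3d_1$. Then $\|u\|_2^2\le9d_1$, and Lemma 2.1 gives $w\equiv u$ with
$$\|w\|_2^2\le E:=-\log\det(1-w^*w)\le18d_1/\varepsilon.$$

Let $D=(1-w^*w)^{1/2}$ and $D_*=(1-ww^*)^{1/2}$. We claim that
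$$\|e\|_\infty\le\tfrac12\quad\Longrightarrow\quad\|w-D_*eD\|_\infty\le1.\tag{2.1}$$
Indeed, let $\xi,\eta$ be unit vectors, and put $a=\|w\xi\|$, $b=\|w^*\eta\|$. Then
$$|\langle(w-D_*eD)\xi,\eta\rangle|\le\frac{a+b}2+\frac{(1-a^2)+(1-b^2)}4\le1 .$$

The matrix $x=w-u$ is triangular, with $\|x\|_\infty\le4$ and $\|x\|_2^2\le54d_1/\varepsilon$. We apply Corollary 1.4 to $D_*^{-1}$ and $D^{-1}$ with $\lambda=1$, and to $x$ with $\lambda=1/54$. Using $2\log^+t\le t^2$, we obtain triangular $\Psi_1,\Psi_2,\Psi_3$ of norm at most $3$ such that
$$\|D_*^{-1}\Psi_1\|_\infty\le3,\qquad\|x\Psi_2\|_\infty\le\tfrac1{18},\qquad\|\Psi_3D^{-1}\|_\infty\le3,$$
$$\|1-\Psi_1\|_1\le E,\qquad\|1-\Psi_2\|_1\le54^2\|x\|_2^2,\qquad\|1-\Psi_3\|_1\le E.$$
Put $v=w-\Psi_1x\Psi_2\Psi_3$. Then $v\equiv u$, and $\|v\|_\infty\le1$ by (2.1). On the other hand,
$$v=u+(1-\Psi_1)x+\Psi_1x(1-\Psi_2)+\Psi_1x\Psi_2(1-\Psi_3),$$
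so $\|v\|_1\le c\,d_1/\varepsilon$. q.e.d.

## 3. No loss in the operator norm.

Let $1<p<\infty$ and $1/p+1/q=1$. Let $\gamma_p$ be the least constant such that, for every matrix $\psi\ge0$, there is a triangular $\zeta$ with
$$\operatorname{Re}\zeta\ge\psi,\qquad\|\zeta\|_p\le\gamma_p\|\psi\|_p.\tag{3.1}$$
The next proposition shows that a best triangular approximant in the trace norm is nearly best in all the $C_q$, $1<q<\infty$, at once. Its starting point is the classical dual extremal relation (see [G, Chapter IV], and [Ka] for best approximation in $L_1$).

**Proposition 3.1.** *If $\|v\|_1=d_1(v)$, then $\|v\|_q\le\gamma_p\,d_q(v)$. Consequently $B_p(1)\le\gamma_p$.*

**Proof:** By the Hahn–Banach theorem there is a strictly triangular contraction $F$ with $\operatorname{tr}(Fv)=\|v\|_1$. This equality forces $Fv=|v|$. Choose $\zeta$ as in (3.1) for $\psi=|v|^{q-1}$. Since $\zeta F$ is strictly triangular, every $u\equiv v$ satisfies
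$$\|v\|_q^q\le\operatorname{Re}\operatorname{tr}(\zeta Fv)=\operatorname{Re}\operatorname{tr}(\zeta Fu)\le\gamma_p\|v\|_q^{q-1}\|u\|_q.\tag{3.2}$$
The last assertion follows from Proposition 0.1. q.e.d.

To estimate $\gamma_p$ for $p<2$ we use Heinävaara's tracial joint spectral measure. Applied to the function $t_+^p$, [H, Theorem 1.3] gives the following. *For Hermitian matrices $X,Y$ there is a positive measure $\nu$ on $\mathbf R^2$ such that*
$$\operatorname{tr}(sX+tY)_+^p=\int(sa+tb)_+^p\,d\nu(a,b)\qquad(s,t\in\mathbf R).\tag{3.3}$$
Long [L] uses this measure to transfer sharp conjugation inequalities to matrices, and we follow the same idea. Formula (3.3) only involves Hermitian matrices, so we also need a comparison with $\|X+iY\|_p$.

**Lemma 3.2.** *For $0<p<2$ and every square matrix $Z$,*
$$\|Z\|_p^p\int_{\mathbf T}|\operatorname{Im}z|^p\,dm\le\int_{\mathbf T}\|\operatorname{Im}(zZ)\|_p^p\,dm .$$

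**Proof:** The map $R\mapsto1+Z^*R^{-1}Z$ sends $\{1\le R\le1+\|Z\|_\infty^2\}$ into itself. By Brouwer's theorem it has a fixed point $R$. For $z\in\mathbf T$ we then have
$$1+zZ-\bar zZ^*=(R-\bar zZ^*)R^{-1}(R+zZ).$$
By subharmonicity,
$$\int\log|\det(1+zZ-\bar zZ^*)|\,dm\ge\log\det R.\tag{3.4}$$

Let $\rho_1\ge\rho_2\ge\dots$ be the eigenvalues of $R$, and $s_1\ge s_2\ge\dots$ the singular values of $Z$. Since $Z^*R^{-1}Z=R-1$, we can write $Z=R^{1/2}U(R-1)^{1/2}$ with $U$ unitary. Horn's inequality [Bh] gives
$$\prod_{k\le j}s_k\le\prod_{k\le j}\sqrt{\rho_k(\rho_k-1)}\qquad\text{for all }j.$$
The function
$$\phi(s)=\frac12\int\log\big(1+4s^2(\operatorname{Im}z)^2\big)\,dm=\log\frac{1+\sqrt{1+4s^2}}2$$
is increasing and convex in $\log s$, and $\phi(\sqrt{\rho(\rho-1)})=\log\rho$. Hence $\sum\phi(s_k)\le\log\det R$. Together with (3.4), this reads
$$\sum_k\int\log\big(1+4s_k^2(\operatorname{Im}z)^2\big)\,dm\le\int\operatorname{tr}\log\big(1+4(\operatorname{Im}(zZ))^2\big)\,dm .$$
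Replace $Z$ by $tZ$ and integrate over $t>0$ against $t^{-p-1}dt$. q.e.d.

**Theorem 3.3.** *We have $\gamma_p\le1/\cos(\pi/2p)$ for $1<p\le2$, and $\gamma_p\le7^{1/p}$ for $p>2$. The same bounds hold for $B_p(1)$.*

**Proof:** By compactness we may assume that $\psi$ is invertible. Given $X>0$, let $Z=X+iY$ be the triangular matrix with real part $X$ and real diagonal. Comparing entries gives $\|Z\|_2^2\le2\|X\|_2^2$, which settles the case $p=2$.

Let $1<p<2$. We take $X=\psi$ and $\zeta=Z$. Let $\nu$ be as in (3.3), and choose $t_0>0$ with $X\pm t_0Y>0$. By (3.3), $\nu$ has finite $p$-th moment and is carried by the sector $t_0|b|\le a$. The identity
$$\operatorname{tr}(X+tY)^p=\int(a+tb)^p\,d\nu$$
holds for real $|t|<t_0$, and extends analytically to the strip $|\operatorname{Re}t|<t_0$. At $t=i$ it gives
$$\int(a+ib)^p\,d\nu=\operatorname{tr}Z^p=\sum_kX_{kk}^p\ge0.\tag{3.5}$$

Put $\alpha=\pi/2p$. We recall the inequality of Essén and Verbitsky ([E], [V]):
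$$|a+ib|^p+\tan\alpha\,\operatorname{Re}(a+ib)^p\le\frac{a^p}{\cos^p\alpha}\qquad(a>0).\tag{3.6}$$
To check it, note that the derivative of $(1+\tan\alpha\cos p\theta)/\cos^p\theta$ has the sign of $\sin\theta-\tan\alpha\,\sin((p-1)\theta)$. The ratio $\sin((p-1)\theta)/\sin\theta$ increases on $(0,\pi/2)$ and equals $\cot\alpha$ at $\theta=\alpha$. So the maximum is attained at $\alpha$, which is (3.6).

By (3.3), the right side in Lemma 3.2 equals $\int|\operatorname{Im}z|^p\,dm\int|a+ib|^p\,d\nu$. Combining that lemma with (3.5) and (3.6), we get
$$\|Z\|_p^p\le\int|a+ib|^p\,d\nu\le\frac{\operatorname{tr}X^p}{\cos^p\alpha}.$$

Now let $p>2$ and $s=2/p$. We take $X=\psi^{p/2}$ and $\zeta=Z^s$. Put $R=(X^2+Y^2)^{1/2}$, so that $X\le R$ and $Y^2\le R^2$. For $t>0$ we have $\operatorname{Re}(t+Z)^{-1}=(t+X+Y(t+X)^{-1}Y)^{-1}$. Therefore
$$t(t^2+tR+R^2)^{-1}\le\operatorname{Re}(t+Z)^{-1}\le(t+X)^{-1}.$$
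We insert these bounds in
$$Z^s=\frac{\sin\pi s}\pi\int_0^\infty\big(1-t(t+Z)^{-1}\big)t^{s-1}dt,\qquad\log Z=\int_0^\infty\big((1+t)^{-1}-(t+Z)^{-1}\big)dt .$$
This gives $\operatorname{Re}\zeta\ge X^s=\psi$ and $\operatorname{Re}\log Z\le\log R+\pi/\sqrt{27}$. Finally $\|e^M\|_p\le\|e^{\operatorname{Re}M}\|_p$ for every matrix $M$ [Bh, Theorem IX.3.1], and $\operatorname{tr}R^2=\|Z\|_2^2$. Hence
$$\|\zeta\|_p^p\le\operatorname{tr}e^{2\operatorname{Re}\log Z}\le e^{2\pi/\sqrt{27}}\|Z\|_2^2\le7\|\psi\|_p^p.$$
The assertion on $B_p(1)$ is Proposition 3.1. q.e.d.

## 4. Infinite matrices and analytic functions.

The following transference is of a standard kind. We check that it does not change the constants.

**Proposition 4.1.** *The decomposition (0.2) holds with $B=B_p(A)$ in each of the following cases.*

(i) *$x$ is a triangular operator on $\ell_2$, $x_0\in C_p$ and $x_1$ is bounded. If $x_1$ is compact, so is $y_1$.*

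(ii) *$x$ is an operator valued function on $\mathbf T$ whose negative Fourier coefficients vanish, $x_0\in L_p(C_p)$, and $x_1$ is bounded and weak\* measurable. Here $y_0\in H^p(C_p)$ and $y_1\in H^\infty(B(\ell_2))$.*

*In particular $b_p(A)\le B_p(A)$.*

**Proof:** For (i), decompose the upper left $n\times n$ corner of $x$ and pass to an entrywise limit along a subsequence. The norms are lower semicontinuous, and $y_1=x_1+x_0-y_0$.

For (ii), suppose first that the values are matrices of a fixed finite size. After multiplying by a constant unitary, we may assume that $\hat x(0)$ is triangular. Consider
$$\tau_N(f)=\big(\hat f(k-j)\big)_{1\le j,k\le N},\qquad\sigma_N(y)(z)=\frac1N\sum_{j,k}y_{jk}z^{k-j}.$$
Both maps are compressions, hence contractions for the uniform norms. They satisfy
$$\operatorname{tr}(\tau_N(f)y^*)=N\int\operatorname{tr}(f\,\sigma_N(y)^*)\,dm.$$
By duality and interpolation, their norms on the $p$-th spaces are at most $N^{1/p}$ and $N^{-1/p}$ respectively.

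The matrix $\tau_N(x)=\tau_N(x_0)+\tau_N(x_1)$ is triangular. Decompose it as in (0.2) and apply $\sigma_N$. This splits the Fejér mean $\sigma_N\tau_N(x)$ into two analytic polynomials with the required bounds. Along a subsequence they converge locally uniformly in the disc, and the bounds persist. For general values, compress to finite corners and take one more such limit, entry by entry. q.e.d.

For scalar functions and $p>2$ we can do better than Theorem 3.3.

**Proposition 4.2.** *$b_p(1)\le2^{1/p}$ for $2\le p<\infty$.*

**Proof:** Let $\psi\ge0$ be a non-zero function in $L_p$. Take $Z\in H^2$ with $\operatorname{Re}Z=\psi^{p/2}$ and $Z(0)$ real. As in the proof of Theorem 3.3, $\zeta=Z^{2/p}$ satisfies $\operatorname{Re}\zeta\ge\psi$. This time
$$\|\zeta\|_p^p=\|Z\|_2^2\le2\|\psi\|_p^p.$$

Let $f=f_0+f_1\in H^p$ with $\|f_1\|_\infty=1$. The distance in $L_p$ from $f$ to the unit ball of $H^\infty$ is attained. By the Hahn–Banach theorem it equals
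$$\sup_{\|u\|_q\le1}\Big(\operatorname{Re}\int fu\,dm-\operatorname{dist}_{L_1}(u,H^1_0)\Big).$$
Fix such a $u$. By [G, Chapter IV] there are $v\in u+H^1_0$ of least $L_1$ norm and $F\in H^\infty$ with $\|F\|_\infty\le1$ and $Fv=|v|$. The real function $|v|$ has the same non-positive Fourier coefficients as $Fu\in L_q$. By M. Riesz' theorem $v\in L_q$, and so $v-u\in H^q_0$. The computation (3.2) now applies and gives $\|v\|_q\le2^{1/p}$. Thus
$$\operatorname{Re}\int fu\,dm-\|v\|_1=\operatorname{Re}\int fv\,dm-\|v\|_1\le\operatorname{Re}\int f_0v\,dm\le2^{1/p}\|f_0\|_p.$$
q.e.d.

**Remark 4.3:** For scalar functions, the classical cut-off already gives $b_1(A)\le1+2/A$ for $A\ge2$, and hence $C\le2$. Indeed, let $\psi=(|f|-1)_+$, let $\zeta$ be analytic with real part $2\psi/A$ and $\zeta(0)$ real, and put $k=\zeta/(1+\zeta)$. Then $|f(1-k^2)|\le A$. Also $|k|^2\le\operatorname{Re}k\le1$, so $\|fk^2\|_1\le\|\psi\|_1+k(0)\le(1+2/A)\|\psi\|_1$. This argument uses $|1+\zeta|\ge1+\operatorname{Re}\zeta$ pointwise. Section 2 is our substitute for matrices.

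## 5. Lower bounds.

Since $b_p\le B_p$, it suffices to test scalar functions.

**Lemma 5.1.** *Let $h\ge0$ be bounded with compact support on $\mathbf R$. Put*
$$M=\int_{\mathbf R}(e^h-1)\,ds,\qquad h_y=\frac1\pi\int_{\mathbf R}\frac{y\,h(s)}{s^2+y^2}\,ds .$$
*Then, for all $A>1$ and $Y>0$,*
$$b_1(A)M\ge2\int_0^Y(e^{h_y}-A)\,dy,\qquad b_1(A)M\ge4\pi(e^{h_1}-A).\tag{5.1}$$

**Proof:** For small $\delta>0$ let $f$ be the outer function with $\log|f(e^{i\theta})|=h(\theta/\delta)$, $|\theta|\le\pi$. Then $\|f-f/|f|\|_1=\delta M/2\pi$. So there is $g\in H^1$ with
$$\|f-g\|_\infty\le A,\qquad\|g\|_1\le b_1(A)\,\delta M/2\pi.$$
In the disc $|g|\ge|f|-A$. By the Poisson formula, $|f(1-\delta y)|\to e^{h_y}$ boundedly as $\delta\to0$. The two claims now follow from the Fejér–Riesz inequality $\int_0^1|g(r)|\,dr\le\pi\|g\|_1$ and from the bound $(1-r^2)|g(r)|\le\|g\|_1$ at $r=1-\delta$. q.e.d.

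**Theorem 5.2.** *The estimates (0.3) and (0.4) hold for both $B_1$ and $b_1$. In particular, $B_1(A)-1$ and $b_1(A)-1$ are comparable to $\log\frac A{A-1}$ on the whole range $A>1$. The best constants in (0.1) satisfy (0.5).*

**Proof:** The upper bounds are Theorems 1.3 and 2.2, together with Proposition 4.1.

For the lower bound in (0.3), take $h=\eta\,1_{[-1,1]}$. Then
$$M=2(e^\eta-1),\qquad h_y=\frac{2\eta}\pi\arctan\frac1y\ge\frac{2\eta}{\pi(1+y)}.$$
The first inequality of (5.1), with $A=1+\varepsilon$ and $Y=\eta/\varepsilon$, gives
$$b_1(1+\varepsilon)\ge\frac\eta{e^\eta-1}\Big(\frac2\pi\log\frac\eta\varepsilon-1\Big).$$
Choose $\eta=1/L$, where $L=\log(1/\varepsilon)$, and use $\eta/(e^\eta-1)\ge1-\eta/2$. For small $\varepsilon$ the right side is at least $\frac2\pi(L-\log L)-2$.

For (0.4), let $0<\beta<\pi/2$ and $\sigma=\sin\beta$. Take $h(s)=\log^+\dfrac1{\sigma^2(1+s^2)}$. The substitution $s=\cot t$ gives
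$$M=\frac{\pi-2\beta-\sin2\beta}{\sigma^2},\qquad h_1=\log\frac1{4\sigma^2}+\frac4\pi\int_0^\beta\log\frac\sigma{\sin t}\,dt\ge\log\frac1{4\sigma^2}+\frac{4\sigma}\pi .$$
The second inequality of (5.1) becomes
$$b_1(A)\ge\frac{e^{4\sigma/\pi}-4A\sigma^2}{1-(2\beta+\sin2\beta)/\pi}.\tag{5.2}$$
Choose $\sigma=1/(\pi A)$. The numerator is then at least $1+8\sigma^2/\pi^2$. Also
$$2\beta+\sin2\beta=4\int_0^\sigma\sqrt{1-t^2}\,dt\ge4\sigma-\tfrac43\sigma^3.$$
Hence $b_1(A)\ge1+4\sigma/\pi=1+4/(\pi^2A)$ for every $A>1$. The comparison with $\log\frac A{A-1}$ follows from (0.3), (0.4) and monotonicity.

Finally, (5.2) with $\beta=\pi/10$ gives $b_1(1.48)>1.49$. By Proposition 0.1, the matrix inequality in (0.1) therefore fails for $C=1.48$. The separation argument of that proposition applies to functions as well, the convex set being closed by a normal families argument. So the scalar inequality also fails for $C=1.48$. q.e.d.

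**Theorem 5.3.** *The relations (0.6) and (0.7) hold. In particular, for $1<p<\infty$, $f\in H^p$ and $\lambda>0$,*
$$\min_{g\in H^\infty,\ \|g\|_\infty\le\lambda}\|f-g\|_p\le\max\Big\{\frac1{\cos(\pi/2p)},\,2^{1/p}\Big\}\,\big\|(|f|-\lambda)_+\big\|_p,$$
*and the constant is best possible for every $p$.*

**Proof:** The upper bounds are Theorem 3.3 and Propositions 4.1 and 4.2. We show that $b=b_p(1)$ is at least each of the two numbers in braces.

Let $\psi\ge0$ be in $L_p$, and choose $Z\in H^p$ with $\operatorname{Re}Z=\psi$. For $t>0$ there is $g_t$ in the unit ball of $H^\infty$ such that $\zeta_t=(1+tZ-g_t)/t$ satisfies
$$\|\zeta_t\|_p\le b\,t^{-1}\|(|1+tZ|-1)_+\|_p .$$
By dominated convergence, the right side tends to $b\|\psi\|_p$ as $t\to0$. Moreover $\operatorname{Re}\zeta_t\ge\psi$. A weak limit point $\zeta\in H^p$ therefore satisfies $\operatorname{Re}\zeta\ge\psi$ and $\|\zeta\|_p\le b\|\psi\|_p$.

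Apply this to $\psi=\mu^{q-1}$, where $\mu\ge0$ is in $L_q$. For $\varphi\in H^q$ we have $\int\zeta(\varphi-\varphi(0))\,dm=0$. As in (3.2), it follows that
$$\|\mu\|_q\le b\,\big(\|\mu-\varphi\|_q+|\varphi(0)|\big).\tag{5.3}$$

Let $\omega=(1+z)/(1-z)$ and $0<\alpha<1/q$. The argument of $\omega^\alpha$ is $\pi\alpha/2$ on the upper half circle and $-\pi\alpha/2$ on the lower one. Also $\omega(0)=1$, while $\|\omega^\alpha\|_q\to\infty$ as $\alpha\uparrow1/q$.

First take $\mu=|\omega|^\alpha$ and $\varphi=\cos(\pi\alpha/2)\,\omega^\alpha$. Then $|\mu-\varphi|=\sin(\pi\alpha/2)\,\mu$. In the limit, (5.3) gives
$$b\ge\frac1{\sin(\pi/2q)}=\frac1{\cos(\pi/2p)}.$$

Next take $\varphi=e^{-i\pi\alpha/2}\omega^\alpha$, which is positive on the upper half circle. Let $\mu=2\varphi$ there and $\mu=0$ on the lower half. Then $|\mu-\varphi|=|\varphi|$ and $\|\mu\|_q=2^{1/p}\|\varphi\|_q$. In the limit, (5.3) gives $b\ge2^{1/p}$. q.e.d.

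**Final Remark:** Two questions remain open here. We have not found the exact value of the best constant in (0.1), only the bounds (0.5) and, for scalar functions, Remark 4.3. For $p>2$ we have the exact constant only in the scalar case. For matrices, (0.7) shows that $B_p(1)-1$ has order $1/p$. We expect that $B_p(1)=2^{1/p}$, but we have not proved it.
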